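\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}

\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}_\infty}
\newcommand{\Fb}{\overline{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}{\mathfrak{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title[Arithmetic equivalence from a single zeta value]{Arithmetic equivalence for function fields\\ from a single value of the Goss zeta function}
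\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornelissen, Kontogeorgis and van der Zalm showed that the Goss zeta function detects Ga{\ss}mann equivalence of extensions of $\F_q(T)$ of degree less than the characteristic $p$, and that its Teichm\"uller lift does so in every degree. We prove that in both statements the function can be replaced by its value at $s=1$. More generally, if $q-1\nmid 2n$, we give a group theoretical criterion for the values at $n$ of two lifted zeta functions, truncated to Witt vectors of length $m$, to have an algebraic quotient. In degree less than $p^m$, the criterion is Ga{\ss}mann equivalence. The bound $p^m$ and the condition on $n$ are both optimal.
\end{abstract}

\maketitle

\section{Introduction}

The model for the results of this paper is a theorem of Ga{\ss}mann \cite{G} and Perlis \cite{Perlis}.

\begin{thm}\label{classical}
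Let $K$ and $L$ be subfields of a finite Galois extension $N$ of $\Q$. Each of the following conditions implies the other two.
\begin{enumerate}
\item[\textup{(i)}] \textup{[Arithmetic equivalence]} Almost every prime has the same residue degrees in $K$ as in $L$.
\item[\textup{(ii)}] \textup{[Ga{\ss}mann equivalence]} The subgroups $\Gal(N/K)$ and $\Gal(N/L)$ give the same permutation character of $\Gal(N/\Q)$.
\item[\textup{(iii)}] The Dedekind zeta functions of $K$ and $L$ coincide.
\end{enumerate}
\end{thm}

Our ground field is $F=\F_q(T)$, of characteristic $p$. Put $A=\F_q[T]$ and $F_\infty=\F_q((T^{-1}))$. Let $\C$ be the completion of an algebraic closure of $F_\infty$, and $\Fb$ the algebraic closure of $F$ in $\C$. Throughout, $K$ and $L$ are finite separable extensions of $F$ in $\Fb$, not necessarily geometric, and $N\subset\Fb$ is a finite Galois extension of $F$ containing both. We write $G$, $H_K$, $H_L$ for the Galois groups of $N$ over $F$, $K$, $L$. Conditions (i) and (ii) remain equivalent in this setting (\cite{CKZ}, \cite{BO}).

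For a point $s=(x,y)$ of the Goss plane $\C^*\times\Z_p$ and a monic $a\in A$, one puts $a^s=x^{\deg a}\langle a\rangle^y$, where $\langle a\rangle=aT^{-\deg a}$. An integer $n$ is identified with $(T^n,n)$. The Goss zeta function \cite{Goss} and its lift \cite{CKZ} are given for $|x|>1$ by
$$\zeta_K^{[p]}(s)=\sum_I \Nm(I)^{-s}\in\C,\qquad \zeta_K^{[0]}(s)=\sum_I\,[\Nm(I)^{-s}]\in W(\C).$$
Here $I$ runs over the non-zero ideals of the integral closure $\cO_K$ of $A$ in $K$, $\Nm(I)\in A$ is the monic norm, and $[\,\cdot\,]$ is the Teichm\"uller map to the Witt vectors. Limits of Witt vectors are taken coordinatewise. Cornelissen, Kontogeorgis and van der Zalm found the following substitute for (iii).

\begin{thm}[\cite{CKZ}]\label{ckz}
Let $K$ and $L$ be geometric over $F$.
\begin{enumerate}
\item[\textup{(i)}] If both degrees are less than $p$, then $K$ and $L$ are arithmetically equivalent if and only if $\zeta_K^{[p]}=\zeta_L^{[p]}$. Without the condition on the degrees this is false.
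\item[\textup{(ii)}] In all degrees, $K$ and $L$ are arithmetically equivalent if and only if $\zeta_K^{[0]}=\zeta_L^{[0]}$.
\end{enumerate}
\end{thm}

Battistoni and Oukhaba \cite{BO} extended the theory to non-geometric extensions. Solomatin \cite{Sol} characterised Ga{\ss}mann equivalence by complex Artin $L$-series, and in \cite{CSLMS} a global field is recovered from its Dirichlet $L$-series. All of these criteria compare functions. Individual values in characteristic $p$ have been studied for their transcendence: Carlitz zeta values in \cite{Yu} and \cite{CY}, Dirichlet $L$-values at $1$ in \cite{LP}, and Artin $L$-values in \cite{Ye}. Our aim is to show that one value carries the information in Theorem \ref{ckz}.

\begin{thm}\label{A}\mbox{}
\begin{enumerate}
\item[\textup{(i)}] If $[K:F]<p$, then $K$ and $L$ are arithmetically equivalent if and only if
$$\zeta_K^{[p]}(1)=\zeta_L^{[p]}(1).$$
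For $q>3$, it suffices that the Galois closure of $K/F$ has degree prime to $p$ \textup{(cf.\ Cor.\ \ref{atone})}.
\item[\textup{(ii)}] Fix any $s=(x,y)$ with $|x|>1$ and $y\neq0$, for instance a positive integer. In all degrees, $K$ and $L$ are arithmetically equivalent if and only if $\zeta_K^{[0]}(s)=\zeta_L^{[0]}(s)$. For $y=0$ this is false \textup{(cf.\ Thm.\ \ref{lifted})}.
\end{enumerate}
\end{thm}

This leaves two questions. What does a value of $\zeta_K^{[p]}$ determine when the degree is arbitrary? And how many Witt coordinates are needed in (ii)? To answer them, we interpolate between the two zeta functions.

\begin{df}
Let $\zeta_K^{[p^m]}(s)$ be the image of $\zeta_K^{[0]}(s)$ in the ring $W_m(\C)$ of Witt vectors of length $m$. For $m=1$ this is the Goss zeta function. For $g\in G$, put
$$E_K(g;U)=\det(1-Ug\mid \Z[G/H_K])\in\Z[U].$$
We call $K$ and $L$ \emph{Ga{\ss}mann equivalent of level $m$} if $E_K(g;U)\equiv E_L(g;U)\bmod p^m$ for all $g\in G$.

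An \emph{arithmetic point} is a point $s=(\xi T^n,n)$ with $n$ a positive integer and $\xi$ a root of unity. It is \emph{exceptional} if $q-1\mid 2n$ and $\xi^2=1$.
\end{df}

Thus $s=1$ is non-exceptional precisely when $q>3$, and there are non-exceptional points for every $q$.

\begin{thm}\label{Bthm}
Let $m\geq1$.
\begin{enumerate}
\item[\textup{(i)}] If $s$ is a non-exceptional arithmetic point, the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] the quotient $\zeta_K^{[p^m]}(s)/\zeta_L^{[p^m]}(s)$ lies in $W_m(\Fb)$;
\item[\textup{(b)}] the functions $\zeta_K^{[p^m]}$ and $\zeta_L^{[p^m]}$ share all but finitely many Euler factors;
\item[\textup{(c)}] $K$ and $L$ are Ga{\ss}mann equivalent of level $m$.
\end{enumerate}
If $[K:F]<p^m$, they are also equivalent to arithmetic equivalence, and to equality of the two values \textup{(cf.\ Thm.\ \ref{main})}.
\item[\textup{(ii)}] Infinitely many pairwise arithmetically inequivalent fields of degree $p^m$ have the same function $\zeta^{[p^m]}$ \textup{(cf.\ Prop.\ \ref{sharpdeg})}.
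\item[\textup{(iii)}] At every exceptional point, there are fields satisfying \textup{(a)} but not \textup{(c)} \textup{(cf.\ Prop.\ \ref{sharppoint})}.
\end{enumerate}
\end{thm}

At an exceptional point one might hope that exact equality of the values still implies (c). For $m=1$ we disprove this at $s=1$ for both $q=2$ and $q=3$, and at $s=q-1$ for certain fields of degree less than $p$ (Examples \ref{smallq} and \ref{genuszero}). We do not decide it at every exceptional point.

The proof of Theorem \ref{Bthm}(i) runs as follows. At the first level where $K$ and $L$ differ, the quotient of their Euler factors is given by a character of the unit group of a group ring \emph{in characteristic $p$}. A trace formula expresses the quotient of the zeta values as the value of this character at one element, whose coefficients are combinations of Carlitz polylogarithms. Transcendence theory shows that this element is generic, up to a constraint coming from the infinite place. Finally, permutation modules are self-dual, and at a non-exceptional point the constraint is incompatible with its dual.

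\begin{notation}
We write $\pi_K$ for the permutation character of $G$ on $G/H_K$. A \emph{prime} $P$ is a monic irreducible polynomial, and $\sigma_P\in G$ is a Frobenius element at $P$. For a polynomial, power series or group ring element $f$, we obtain $f^{(i)}$ by raising all coefficients to the power $q^i$. The map $x\mapsto x^*$ is the linear anti-involution of a group ring with $g^*=g^{-1}$.
\end{notation}

\section{Ga{\ss}mann equivalence of finite level}\label{levels}

The Euler factor of $\zeta_K^{[0]}$ at $P$ is the inverse of the value at $U=[P^{-s}]$ of
$$\prod_{\B\mid P}(1-U^{f(\B/P)})=\det(1-U\sigma_P\mid \Q[G/H_K]^{I_P}),$$
where $I_P$ is the inertia group. So Ga{\ss}mann equivalent fields have the same $\zeta^{[0]}$. For unramified $P$ this polynomial is $E_K(\sigma_P;U)$. To say that $\zeta_K^{[p^m]}$ and $\zeta_L^{[p^m]}$ share the Euler factor at $P$ means that the two polynomials are congruent modulo $p^m$. By Chebotarev's theorem every element of $G$ is a Frobenius element at infinitely many primes. Hence (b) and (c) of Theorem \ref{Bthm} are equivalent.

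\begin{prop}\label{group}\mbox{}
\begin{enumerate}
\item[\textup{(i)}] Equivalence of level $1$ holds if and only if $\pi_K(g)=\pi_L(g)$ for all $g$ of order prime to $p$.
\item[\textup{(ii)}] Equivalence of level $m$ implies $\pi_K\equiv\pi_L\bmod p^m$. If $[K:F]<p^m$, it implies $\pi_K=\pi_L$.
\item[\textup{(iii)}] If the Galois closure of $K/F$ has degree prime to $p$, then equivalence of level $1$ implies $\pi_K=\pi_L$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) is the usual argument for Brauer characters. In characteristic $p$, an element has the same eigenvalues as its prime-to-$p$ part, and reduction is injective on roots of unity of order prime to $p$. Taking $g=1$, we see that equivalence of any level forces $[K:F]=[L:F]$.

For (ii), compare the coefficients of $U$, and note that both characters take values between $0$ and $[K:F]$.

For (iii), let $M$ be the kernel of the action of $G$ on $G/H_K$. By (i), the elements of $M$ of order prime to $p$ act trivially on $G/H_L$, so $M$ acts on this set through a $p$-group. As $M$ is normal, its orbits have a common size. This size is a power of $p$ dividing $[L:F]=[K:F]$, hence is $1$. Both characters therefore factor through $G/M$, which has order prime to $p$, and (i) applies.
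\end{proof}

The bound in (ii) is optimal. The case $m=1$ of the next statement is in \cite{CKZ}.

\begin{prop}\label{sharpdeg}
Suppose that $K/F$ is Galois with group $(\Z/p)^m$ and unramified outside $\infty$. Then $\zeta_K^{[p^m]}=(\zeta_F^{[p^m]})^{p^m}$. There are infinitely many geometric extensions of this kind, and no two are arithmetically equivalent.
\end{prop}

\begin{proof}
Each $E_K(g;U)$ is $(1-U)^{p^m}$ or $(1-U^p)^{p^{m-1}}$, and these are congruent modulo $p^m$. For examples, adjoin roots of $X^p-X=T^j$ for $m$ distinct positive integers $j$ prime to $p$. Since $\pi_K$ determines the Galois closure of $K$, distinct Galois extensions are inequivalent.
\end{proof}

\section{Determinants and a regulator formula}

\begin{df}
Let $k\subset\C$ be a finite extension of $\F_q$. A \emph{determinant} on $G$ over $k$ is a family of homomorphisms
$$\delta:\GL_l(R[G])\to W_m(R)^*,$$
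for all $l\geq1$ and all commutative $k$-algebras $R$, that is natural in $R$ and compatible with the inclusions $\GL_l\subset\GL_{l+1}$.
\end{df}

A determinant factors through $K_1(R[G])$. So it is multiplicative on block triangular matrices, it satisfies $\delta(1-XY)=\delta(1-YX)$ for rectangular $X,Y$, and it can be applied to automorphisms of free left modules of finite rank. By naturality, the Witt coordinates of $\delta$ are regular functions, defined over $k$, on the variety of invertible matrices. In particular they are continuous on $\GL_l(\C[G])$.

For a square matrix $X$ over a group ring of $G$, let $\det_K(X)$ be the ordinary determinant of its image under the permutation representation on $G/H_K$. Over the Witt vectors, this does not depend only on the reduction of $X$. A suitable quotient does.

\begin{lem}\label{delta}
Suppose that $\pi_K\equiv\pi_L\bmod p^{m-1}$. For $X\in\GL_l(R[G])$, choose a lift $\widetilde X$ to $W_m(R)[G]$. Then
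$$\delta_{K,L}(X)={\det}_K(\widetilde X)/{\det}_L(\widetilde X)$$
is independent of the lift and defines a determinant over $\F_q$. It satisfies $\delta_{K,L}(x^*)=\delta_{K,L}(x)$ for units $x$ of $R[G]$.
\end{lem}

\begin{proof}
The kernel of $W_m(R)\to R$ is nilpotent, so lifts are invertible. We must show that $\det_K$ and $\det_L$ agree on lifts of the identity. This is a polynomial identity in the Witt coordinates, so we may assume that $R$ is an algebraically closed field. The lift is then the image of $1+pY$, with $Y$ a matrix over $W(R)[G]$. Write
$$f(U)={\det}_K(1+UY)/{\det}_L(1+UY)=1+\sum_{j\geq1}f_jU^j\in W(R)[[U]].$$
Extending the characters linearly, we have
$$f'/f=\sum_{j\geq1}(-U)^{j-1}(\pi_K-\pi_L)(\operatorname{tr}Y^j)\equiv0\bmod p^{m-1}.$$
Hence $p^{m-1}$ divides $jf_j$. As $j>v_p(j)$, it follows that $p^m$ divides $f_jp^j$, so $f(p)\equiv1\bmod p^m$. For the last assertion, note that $x$ and $x^*$ have lifts that act on permutation modules by transposed matrices.
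\end{proof}

Fix an integer $n\geq1$ and a determinant $\delta$ over $k$. We study
$$\Theta_\delta=\prod_{P\text{ unramified in }N}\delta(1-P^{-n}\sigma_P)^{-1}\in W_m(\C)^*.$$
Put $Z=1/T$. The product converges, since the factor at $P$ lies in $W_m(k[[Z]])$ and becomes $1$ modulo $Z^{\deg P}$. We write $\sim$ for equality up to a factor in $W_m(kF)^*$.

The next two propositions form a class number formula in the sense of Taelman \cite{Tae}, up to rational factors. Equivariant formulas are known for abelian groups (\cite{FGHP}, \cite{GP}), and for Drinfeld modules and non-abelian groups \cite{FMM}. The reduction of a regulator of a $t$-module to last coordinates of logarithms appears in \cite{ANT}. We need arbitrary $G$ and $n$ together, and give a direct proof.

Choose a normal basis generator $\alpha$ of $N/F$. After multiplying it by an element of $A$, we have
$$\alpha^q=b(T)\alpha\quad\text{with }b(\theta)\in\F_q[G][\theta],$$
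where $\theta$ is a new variable. The module $A[G]\alpha$ plays the role of the taming modules of \cite{FGHP}. The resolvent $\ba=\sum_g g(\alpha)g^{-1}$ is a unit of $N[G]$, and $\ba^{(1)}=b(T)\ba$. Hence all $b(T^{q^i})$ are units of $F[G]$. On functions of $\theta$ with coefficients in a group ring, define the left linear operators
$$(\tau f)(\theta)=f(\theta^q)b(\theta),\qquad \Phi f=Z^n\tau\big((1-Z\theta)^{-n}f\big).$$
Let $\pr_h$ be the projection of a Laurent series in $\theta^{-1}$ to its terms in $\theta^{-1},\dots,\theta^{-h}$. Let $B_h$ be the matrix of the endomorphism
$$f\mapsto\pr_h\big((1-Z\theta)^nf-Z^n\tau f\big)$$
of $\bigoplus_{i=1}^hF[G]\theta^{-i}$. It has entries in $\F_q[Z][G]$ and is the identity modulo $Z$.

\begin{prop}\label{trace}
The limit of $\delta(B_h)$ for $h\to\infty$ exists, and $\lim\delta(B_h)\sim\Theta_\delta$.
\end{prop}

\begin{proof}
Let $\delta_P\in W_m(kF)^*$ be the value of $\delta$ at $1-\Phi$ acting on $F[G][\theta]/P(\theta)$. Let $\beta$ be a root of $P$ and $d=\deg P$. Over $\C$, evaluation at the roots of $P$ makes $\Phi$ a block cyclic matrix, because $(\Phi f)(\beta)=f(\beta^q)(T-\beta^q)^{-n}b(\beta)$. Hence
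$$\delta_P=\delta\big(1-P^{-n}\,b(\beta^{q^{d-1}})\cdots b(\beta^q)b(\beta)\big).$$
Almost every $P$ is unramified and such that $\ba^{\pm1}$ are integral at a prime $\B$ above $P$. Then
$$b(T^{q^{d-1}})\cdots b(T)\,\ba=\ba^{(d)}\equiv\ba\,\sigma_P\bmod\B,$$
so $\delta_P=\delta(1-P^{-n}\sigma_P)$. It therefore suffices to prove the following. If $\nu\geq2$, and $\Sigma$ is a finite set of primes containing all those of degree less than $\nu$, then
\begin{equation}\label{tr}
\delta(B_h)\prod_{P\in\Sigma}\delta_P=1\quad\text{in }W_m(k[Z]/Z^\nu)\text{ for all large }h.
\end{equation}

We use the commutator argument of Anderson \cite{And} and Taelman \cite{Tae}. Put $\Lambda=(k[Z]/Z^\nu)[G]$. Let $A_\Sigma$ be $\F_q[\theta]$ with the $P(\theta)$, $P\in\Sigma$, inverted. Let $\mathbb A$ be the product of the completions of $\F_q(\theta)$ at $\Sigma\cup\{\infty\}$, and let $\mathcal U_h\subset\mathbb A$ consist of the elements of valuation greater than $h$ at each of these places. The $\Lambda$-module
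$$Q_h=\Lambda\otimes_{\F_q}\mathbb A/(A_\Sigma+\mathcal U_h)$$
is free of finite rank. Let $\Gamma$ be the group of expressions $1+\sum_{1\leq i\leq j<\nu}a_{ij}\tau^iZ^j$ with $a_{ij}\in A_\Sigma$, multiplied using $\tau a=a^q\tau$ and $Z^\nu=0$. It contains $1-\Phi$. As $\tau$ multiplies valuations by $q$ up to a bounded loss, each $\gamma\in\Gamma$ acts on $Q_h$ for large $h$. We claim that $\delta(\gamma\mid Q_h)=1$ for large $h$.

Let $\varphi=a\tau^iZ^j$ with $a\in A_\Sigma$ and $1\leq i\leq j<\nu$. For large $h$ there are maps $\theta:Q_h\to Q_{h-1}$ and $\varphi:Q_{h-1}\to Q_h$, and $\theta\varphi$ kills the kernel of the projection $Q_h\to Q_{h-1}$. So
$$\delta(1-\varphi\theta\mid Q_h)=\delta(1-\theta\varphi\mid Q_{h-1})=\delta(1-\theta\varphi\mid Q_h).$$
The claim thus holds for
$$(1-\theta\varphi)(1-\varphi\theta)^{-1}\equiv1+a(\theta^{q^i}-\theta)\tau^iZ^j\bmod Z^{j+1}.$$
Since $\theta^{q^i}-\theta$ is a unit of $A_\Sigma$, induction on $j$ shows that these elements generate $\Gamma$. This proves the claim.

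Partial fractions give a $\Phi$-equivariant exact sequence
$$0\to\bigoplus_{P\in\Sigma}\Lambda[\theta]/P(\theta)^{h+1}\to Q_h\to\frac{\Lambda((\theta^{-1}))}{\Lambda[\theta]+\theta^{-h-1}\Lambda[[\theta^{-1}]]}\to0.$$
For $i\geq1$, the operator $\Phi$ maps multiples of $P(\theta)^i$ to multiples of $P(\theta)^{i+1}$. So the summand at $P$ contributes $\delta_P$ to $\delta(1-\Phi\mid Q_h)$. On the quotient, with basis $\theta^{-1},\dots,\theta^{-h}$, the unitriangular map $f\mapsto\pr_h((1-Z\theta)^nf)$ followed by $1-\Phi$ is $B_h$. This gives (\ref{tr}).
\end{proof}

So far, $(T-\theta)^{-n}$ was expanded in powers of $\theta/T$. We now expand in the opposite direction, and define an operator on $F[G]((\theta^{-1}))$ by
$$\Psi y=(-\theta^q)^{-n}(1-T\theta^{-q})^{-n}\,\tau y.$$
It satisfies $\Psi((T-\theta)^nf)=\tau f$. We write $y(T)$ for the value of $y$ at $\theta=T$.

\begin{prop}\label{reg}
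There is a series $y=\sum_i c_i\theta^{-i}\in A[G]((\theta^{-1}))$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $y-\Psi y\in A[G][\theta]$, and $\deg_Tc_i\leq i/q+O(1)$.
\item[\textup{(ii)}] $y(T)$ is a unit of $F_\infty[G]$, and $\Theta_\delta\sim\delta(y(T))$.
\item[\textup{(iii)}] Every $y'\in A[G]((\theta^{-1}))$ with $y'=\Psi y'$ satisfies a degree bound as in \textup{(i)}, and $y'(T)\in F[G]\,y(T)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $r\geq\max(1,\deg b)$. Then $\deg_\theta\Psi(\theta^{-i})<-i$ for $i>r$, so $1-\Psi$ is a unitriangular automorphism of $\theta^{-r-1}F[G][[\theta^{-1}]]$. Hence the left $F[G]$-module
$$\mathcal Y=\{y:\ \deg_\theta y<n,\ \ y-\Psi y\in\theta^{-r}F[G][\theta]\}$$
is free, with a unique basis $y_j\in\theta^j+\theta^{-r-1}F[G][[\theta^{-1}]]$, $-r\leq j<n$.

Write $y_j=\sum c_i\theta^{-i}$. For $i>r$, the coefficient $c_i$ is a right $\F_q[G]$-combination of terms $T^lc_{i'}$ with $l\geq0$ and $i'+n+l\leq(i+r)/q<i$. By induction, $c_i\in A[G]$ and $\deg_Tc_i\leq i+n$ for all $i$. The same recursion then gives $\deg_Tc_i\leq(i+r)/q$ for $i>r$. So the elements of $\mathcal Y$ converge for $|\theta|>|T|^{1/q}$. Let $\jet(y)\in F_\infty[G]^n$ be the vector of Taylor coefficients of orders $0,\dots,n-1$ at $\theta=T$.

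\emph{Reduction to a matrix of fixed size.} For $h\geq r$, consider
$$\bigoplus_{j=-h}^{n-1}F[G]\theta^j\to F[G]^{h+n},\qquad y\mapsto\big(\pr_h(y-\Psi y),\ \jet(y)\big).$$
We compute its matrix in two bases, both obtained from the monomial basis by elementary operations.

The first basis consists of $(1-Z\theta)^n\theta^j$ for $j<0$ and $(\theta-T)^j$ for $j\geq0$. The matrix is block triangular, with diagonal blocks $B_h$ and the identity.

The second consists of $\theta^j$ for $j<-r$ and, for $j\geq-r$, the truncations $y_{j,h}$ of $y_j$ after the term in $\theta^{-h}$. Here $\pr_h(y_{j,h}-\Psi y_{j,h})=\pr_r(y_j-\Psi y_j)$. So the matrix is block triangular, with one unitriangular block and one block $M_h$ of size $r+n$, whose rows are
$$\big(\pr_r(y_j-\Psi y_j),\ \jet(y_{j,h})\big).$$

Thus $B_h$ and $M_h$ have the same class in $K_1(F[G])$. As $h\to\infty$, $M_h$ tends to the matrix $M$ in which $y_{j,h}$ is replaced by $y_j$. In the regular representation of $G$, each $B_h$ has an ordinary determinant of absolute value $1$. The same then holds for $M_h$ and $M$. So $M$ is invertible, and $\Theta_\delta\sim\delta(M)$ by Proposition \ref{trace}.

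\emph{Reduction to one entry.} Choose $a$ with $q^a\geq n$, and put $\kappa=\Psi^a(1)$. For $y\in\mathcal Y$ and $w=y-\Psi y$, we have
$$y(\theta)=\sum_{i=0}^{a-1}(\Psi^iw)(\theta)+y(\theta^{q^a})\kappa(\theta).$$
The $\Psi^iw$ and $\kappa$ are rational functions of $\theta$ over $F[G]$, regular at $T$, and $\kappa(T)$ is a unit. Moreover $y(\theta^{q^a})$ is constant modulo $(\theta-T)^{q^a}$. So the Taylor coefficients of $y\kappa^{-1}$ of orders $1,\dots,n-1$ lie in $F[G]$.

Replacing $\jet(y_j)$ by $\jet(y_j\kappa^{-1})$ multiplies $M$ by an element of $\GL_{r+n}(F[G])$. Afterwards, all columns but one have entries in $F[G]$. They define a linear map
$$\mathcal Y\to F[G]^{r+n-1},$$
which is onto because it is so after extension of scalars to $F_\infty$. By the Krull--Schmidt theorem its kernel is free of rank one. Let $y$ be a generator, scaled to be an $A[G]$-combination of the $y_j$. It satisfies (i). Complete $y$ to a basis of $\mathcal Y$ by preimages of the standard basis vectors. The matrix becomes triangular with diagonal $y(T)\kappa(T)^{-1},1,\dots,1$, which gives (ii).

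For (iii), choose $f\in F[G][\theta]$ such that $y''=y'-(T-\theta)^nf$ has degree less than $n$. Then $y''-\Psi y''$ is a polynomial, so $y''\in\mathcal Y$, and the degree bound follows. Modulo $(\theta-T)^n$, the function $y''\kappa^{-1}$ is congruent to $y'\kappa^{-1}=y'(\theta^{q^a})$, hence to a constant. So $y''$ lies in the kernel $F[G]y$, and $y'(T)=y''(T)$.
\end{proof}

\section{Transcendence of Euler products}

Fix $\lambda\in\Fb$ with $\lambda^{q-1}=-T$, and assume from now on that $\lambda\in N$. Define $\omega:G\to\F_q^*$ by $g\lambda=\omega(g)\lambda$. Let $D=\Gal(NF_\infty/F_\infty)\subseteq G$ be the decomposition group at infinity. For a character $\mu:G\to\C^*$, consider the right ideal
$$J_\mu=\sum_{d\in D}(d-\mu(d))\,\C[G].$$

\begin{thm}\label{core}
We have $\Theta_\delta\in W_m(\Fb)$ if and only if $\delta(x)=1$ for every unit $x$ of $\C[G]$ that lies in $\C+J_{\omega^n}$. In that case $\Theta_\delta\sim\delta(\ba)^{-1}$.
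\end{thm}

We use two known results. The first concerns the Carlitz polylogarithm
$$\mathrm{Li}_n(z)=\sum_{i\geq0}z^{q^i}\prod_{l=1}^i(T-T^{q^l})^{-n}.$$

\begin{prop}[Papanikolas \cite{Pap} for $n=1$; Chang and Yu \cite{CY}, \S3]\label{cy}
Let $z_1,\dots,z_l\in\Fb$ have absolute value less than $1$. If the $\mathrm{Li}_n(z_j)$ are linearly independent over $F$, they are algebraically independent over $\Fb$.
\end{prop}

\begin{prop}[Anderson, Brownawell and Papanikolas \cite{ABP}, Thm.\ 3.1.1]\label{abp}
Let $v$ be a column vector of entire power series in $t$ with coefficients in a finite extension of $F_\infty$. Suppose that $v^{(-1)}=Mv$ for a matrix $M$ over $\Fb[t]$ whose determinant is a non-zero constant times a power of $t-T$. Then every $\Fb$-linear relation among the entries of $v(T)$ is the value at $t=T$ of an $\Fb[t]$-linear relation among the entries of $v$.
\end{prop}

Let $\mathbb T$ be the ring of power series in $t$ over $\C$ whose coefficients tend to $0$, with the maximum norm. The entire function
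$$\Omega=\lambda^{-q}\prod_{i\geq1}(1-tT^{-q^i})$$
is a unit of $\mathbb T$ and satisfies $\Omega=(t-T^q)\Omega^{(1)}$. The number $\tilde\pi=1/\Omega(T)\in\lambda F_\infty$ is a period of the Carlitz module. For power series in $t$, put $\psi Y=(t-T^q)^{-n}Y^{(1)}$, and let
$$\mathcal S=\{Y\in\mathbb T:\ Y-\psi Y\in\Fb[t]\}.$$
Part (ii) of the next lemma is a form of Yu's theorem on last coordinates of logarithms \cite{Yu}.

\begin{lem}\label{polylog}
Every $Y\in\mathcal S$ converges at $t=T$, and the following hold.
\begin{enumerate}
\item[\textup{(i)}] Values at $T$ of elements of $\mathcal S$ that are linearly independent over $F$ are algebraically independent over $\Fb$.
\item[\textup{(ii)}] If $Y(T)=0$, then $Y\in(t-T)^n\Fb[t]$.
\item[\textup{(iii)}] If $Y=\psi Y$, then $Y(T)\in A\tilde\pi^n$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $(t-T)^n\Fb[t]$ is contained in $\mathcal S$ and dense in $\mathbb T$. For convergence, (i) and (ii), we may therefore assume that $Y$ has norm less than $1$. Then so does $w=Y-\psi Y=\sum w_jt^j$, and $Y=\sum_{i\geq0}\psi^iw$. This converges for $|t|<|T|^q$, and $Y(T)=\sum_jT^j\,\mathrm{Li}_n(w_j)$. So finitely many values lie in an $F$-vector space with a finite basis of polylogarithms, and (i) follows from Proposition \ref{cy}.

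The function $\Omega^nY=\sum_i(\Omega^nw)^{(i)}$ is entire, with coefficients in a finite extension of $F_\infty$, and
$$\begin{pmatrix}\Omega^n\\ \Omega^nY\end{pmatrix}^{(-1)}=\begin{pmatrix}(t-T)^n&0\\ w^{(-1)}(t-T)^n&1\end{pmatrix}\begin{pmatrix}\Omega^n\\ \Omega^nY\end{pmatrix}.$$
If $Y(T)=0$, Proposition \ref{abp} shows that $f=Y/(t-T)^n$ lies in $\Fb(t)\cap\mathbb T$. Any finite pole $\beta$ of $f$ has $|\beta|>1$. The equation $(t-T)^nf-f^{(1)}=w$ makes $\beta^q$ a pole as well. As there are only finitely many poles, $f$ is a polynomial. This is (ii).

In (iii), $\Omega^nY\in\mathbb T$ is equal to $(\Omega^nY)^{(1)}$, so it lies in $\F_q[t]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Put $J=J_{\omega^n}$ and $N_\infty=N\otimes_FF_\infty=F_\infty[G]\alpha$. Let $\iota:N_\infty\to NF_\infty\subset\C$ be the multiplication map. For $v\in N_\infty$, put
$$\br(v)=\sum_{g\in G}\iota(gv)g^{-1}\in\C[G].$$
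Then $\br(cv)=c\,\br(v)$ for $c\in F_\infty[G]$. Applying $d\in D$ to the coefficients of $\br(v)$ gives $\br(v)d$.

Let $N_\infty\langle t\rangle$ be the ring of power series over $N_\infty$ whose coefficients tend to $0$. For $c\in A[G]$, let $c(t)$ be the result of replacing $T$ by $t$. The bijection
\begin{equation}\label{dict}
A[G]((\theta^{-1}))\to N_\infty\langle t\rangle,\qquad\sum c_i\theta^{-i}\mapsto\sum c_i(t)T^{-i}\alpha,
\end{equation}
turns $\Psi$ into $\psi$. Let $Y$ be the image of the series $y$ of Proposition \ref{reg}. Then $Y-\psi Y\in N[t]$, and the degree bound gives $Y(T)=u$, where $u=y(T)\alpha$. The element
$$X=\br(u)=y(T)\ba$$
is a unit of $\C[G]$, and
\begin{equation}\label{X}
\Theta_\delta\sim\delta(X)\delta(\ba)^{-1}.
\end{equation}

\emph{The algebraic relations of $X$.} Let $\mathcal K=\{c\in F[G]:\iota(cu)=0\}$. Let $\mathcal E$ be the space of $x\in\C[G]$ such that the coefficient of $1$ in $cx$ vanishes for all $c\in\mathcal K$. It is defined over $F$ and contains $X$. Its dimension is that of the $F$-span of the coefficients of $X$. These coefficients are the values at $T$ of the series $\iota(gY)\in\mathcal S$. By Lemma \ref{polylog}(i), $X$ is a generic point of $\mathcal E$ over $\Fb$.

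We claim that
\begin{equation}\label{incl}
X(\C+J)\subseteq\mathcal E.
\end{equation}
Let $c\in\mathcal K\cap A[G]$. Put $Y'=c(t)Y$ and $w=Y'-\psi Y'\in N[t]$. As $\iota(Y')$ vanishes at $T$, Lemma \ref{polylog}(ii) gives $f=\sum f_it^i\in\Fb[t]$ with $(t-T)^nf-f^{(1)}=w$. The coefficient of $t^{i+n}$ in this equation expresses $f_i$ in terms of $w$ and the $f_j$ with $j>i$. So $f\in N[t]$. Therefore $Y''=Y'-(t-T)^nf$ lies in $N_\infty\langle t\rangle$, and satisfies $Y''=\psi Y''$ and $Y''(T)=cu$. Lemma \ref{polylog}(iii), applied to each $\iota(gY'')$, gives
$$cX=\br(cu)\in\tilde\pi^nA[G].$$
Applying $d\in D$ to the coefficients, we find $cXd=\omega(d)^ncX$. Hence $cXJ=0$, and (\ref{incl}) follows.

Suppose now that $\Theta_\delta\in W_m(\Fb)$. By (\ref{X}), the Witt coordinates of $\delta$ take algebraic values at the generic point $X$. So they are constant on the set of units in $\mathcal E$. By (\ref{incl}), $\delta(Xx)=\delta(X)$ for every unit $x\in\C+J$, that is, $\delta(x)=1$.

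\emph{The converse.} Let $Y_0\in N_\infty\langle t\rangle$ be $\Omega^{-n}$ in the factor $NF_\infty$ of $N_\infty$, and $0$ in the other factors. Then $Y_0=\psi Y_0$. By (\ref{dict}) and Proposition \ref{reg}(iii), $Y_0(T)=cu$ for some $c\in F[G]$. Thus
$$cX=\tilde\pi^n\varepsilon,\qquad\text{where }\varepsilon=\sum_{d\in D}\omega(d)^nd^{-1}.$$
The linear equation $cx=\varepsilon$ has an invertible solution over $\C$. Since $F$ is infinite, it has an invertible solution $x_0\in F[G]$. Then $\varepsilon(x_0^{-1}X-\tilde\pi^n)=0$. The right annihilator of $\varepsilon$ is $J$, since it contains $J$ and both have codimension $[G:D]$. So $x_0^{-1}X\in\C+J$. If $\delta$ is trivial on the units in this set, then $\delta(X)=\delta(x_0)\sim1$, and (\ref{X}) gives $\Theta_\delta\sim\delta(\ba)^{-1}\in W_m(\Fb)$.
\end{proof}

\section{Equivalences for one value of the Goss zeta function and its truncated lifts}

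Let $s=(\xi T^n,n)$ be an arithmetic point, so that $P^{-s}=\xi^{-\deg P}P^{-n}$. After enlarging the constant field of $N$, there is a character $\eta$ of $G$, factoring through the constant field extension, with $\eta(\sigma_P)=\xi^{-\deg P}$. Put $\mu=\omega^n\eta^{-1}$.

On the inertia group at infinity, $\eta$ is trivial and $\omega$ is onto $\F_q^*$. Also $\eta(D)$ is generated by $\xi$, because $\infty$ has degree one. So \emph{$s$ is exceptional if and only if $\mu^2$ is trivial on $D$}.

\begin{prop}\label{crit}
Suppose that $\pi_K\equiv\pi_L\bmod p^{m-1}$. Then $\zeta_K^{[p^m]}(s)/\zeta_L^{[p^m]}(s)$ lies in $W_m(\Fb)$ if and only if $\delta_{K,L}$ is trivial on the units in $\C+J_\mu$.
\end{prop}

\begin{proof}
For $|z|<1$, the lift $1-[z]g$ of $1-zg$ shows that
\begin{equation}\label{euler}
\delta_{K,L}(1-zg)=E_K(g;[z])/E_L(g;[z]).
\end{equation}
Let $\tw$ be the automorphism $g\mapsto\eta(g)g$ of the group ring. Then $\delta=\delta_{K,L}\circ\tw$ is a determinant over $\F_q(\xi)$. By (\ref{euler}), the quotient of the zeta values is $\Theta_\delta$, up to finitely many Euler factors, which are algebraic. Since $\tw(J_{\omega^n})=J_\mu$, the result follows from Theorem \ref{core}.
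\end{proof}

\begin{thm}\label{main}
Let $s$ be a non-exceptional arithmetic point. Then $\zeta_K^{[p^m]}(s)/\zeta_L^{[p^m]}(s)$ lies in $W_m(\Fb)$ if and only if $K$ and $L$ are Ga{\ss}mann equivalent of level $m$. If this holds and $[K:F]<p^m$, then $K$ and $L$ are arithmetically equivalent and the quotient is $1$.
\end{thm}

\begin{proof}
If the fields are equivalent of level $m$, only finitely many Euler factors contribute to the quotient, so it is algebraic.

Conversely, suppose that the quotient is algebraic. By induction on $m$ and Proposition \ref{group}(ii), we have $\pi_K\equiv\pi_L\bmod p^{m-1}$; for $m=1$ this is vacuous. So $\delta=\delta_{K,L}$ is defined, and it is trivial on the units in $1+J_\mu$.

Choose $d\in D$ with $\mu(d)\neq\mu(d)^{-1}$. Replacing $d$ by its prime-to-$p$ part, we may assume that its order $l$ is prime to $p$. The elements
$$e=\frac1l\sum_{i=0}^{l-1}\mu(d)^{-i}d^i$$
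and $e^*$ are the idempotents of $\C[\langle d\rangle]$ for the distinct eigenvalues $\mu(d)$ and $\mu(d)^{-1}$ of $d$. So both $1-e$ and $e^*$ are multiples of $d-\mu(d)$, and lie in $J_\mu$. Hence $\delta$ is trivial on units of the form $1+(1-e)v$. It is also trivial on units of the form $1+ev$, because
$$\delta(1+ev)=\delta(1+v^*e^*)=\delta(1+e^*v^*)=1.$$

Let $g\in G$. The element $x=1-Z(1-e)g$ is a unit by the geometric series, and
$$1-Zg=(1-Zegx^{-1})\,x.$$
So $\delta(1-Zg)=1$. By (\ref{euler}), $E_K(g;[Z])=E_L(g;[Z])$ in $W_m(\C)$. If the two polynomials are distinct, write their difference as $p^jf(U)$ with $f\not\equiv0\bmod p$. As $Z$ is transcendental over $\F_p$, the Witt vector $f([Z])$ is a unit. Hence $j\geq m$, as required.

The last assertion follows from Proposition \ref{group}(ii) and the remarks that open Section \ref{levels}.
\end{proof}

\begin{cor}\label{atone}
Suppose that $[K:F]<p$, or that $q>3$ and the Galois closure of $K/F$ has degree prime to $p$. Then $K$ and $L$ are arithmetically equivalent if and only if $\zeta_K^{[p]}(1)=\zeta_L^{[p]}(1)$.
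\end{cor}

\begin{proof}
Only the ``if'' part needs proof. For $q>3$, use Theorem \ref{main} and Proposition \ref{group}.

Let $q\leq3$, and take $m=n=1$ and $\delta=\delta_{K,L}$. Equality of the values gives $\Theta_\delta\in F^*$. By Theorem \ref{core}, $\delta$ is trivial on scalars, so $[K:F]=[L:F]$. As this degree is less than $p$, the only case left is that of two quadratic fields with $q=3$. Then $\delta=\epsilon_K/\epsilon_L$, where $\epsilon_K,\epsilon_L$ are their quadratic characters, extended linearly. Theorem \ref{core} also gives $\delta(\ba)\in F^*$. Applying $g\in G$ to the coefficients of $\ba$ gives $\ba g$, so $\delta(\ba)=g(\delta(\ba))=\delta(\ba)\delta(g)$. Thus $\epsilon_K=\epsilon_L$ and $K=L$.
\end{proof}

\begin{rem}
In general, equality of the values at $1$ does not imply equality of \emph{all} Euler factors. Let $K$ and $L$ be given by $X^p-X=1/(T^p-T)$ and $X^p-X=T$. Then
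$$\zeta_K^{[p]}(s)/\zeta_L^{[p]}(s)=\prod_{c\in\F_p}\big(1-(T+c)^{-s}\big)^{p-1},$$
and at $s=1$ the product telescopes to $1$.
\end{rem}

We turn to the exceptional points.

\begin{prop}\label{sharppoint}
For every $m$ and every exceptional point $s$, there are fields $K$ and $L$ that are not Ga{\ss}mann equivalent of level $m$, although $\zeta_K^{[p^m]}(s)/\zeta_L^{[p^m]}(s)\in W_m(\Fb)$.
\end{prop}

\begin{proof}
Here $\mu^2=1$. We first choose distinct cyclic extensions $K_1,L_1$ of the same prime degree $\ell\neq p$, all of whose non-trivial characters agree with $\mu$ on $D$. For odd $p$, let $\mu$ be the character of $F(\sqrt c)/F$, where $c$ may be a square. Take $F(\sqrt{cP})$ for two primes $P$ of even degree that do not occur in $c$. For $p=2$ we have $\mu=1$. Take the cubic subfields of the Carlitz cyclotomic fields of two primes of degree $6$. They split at $\infty$ because $3$ divides $(q^6-1)/(q-1)$.

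Let $K_0$ be generated by roots of $X^p-X=T^{-j}$ for $m-1$ distinct positive integers $j$ prime to $p$. It is Galois of degree $p^{m-1}$ and splits at $\infty$. Put $K=K_0K_1$ and $L=K_0L_1$. Then $\pi_K-\pi_L=\pi_{K_0}(\pi_{K_1}-\pi_{L_1})$ is non-zero, with values in $\{0,\pm\ell p^{m-1}\}$. So the fields are not equivalent of level $m$, but $\delta_{K,L}$ is defined.

We have $\Z_p[G/H_K]=\Z_p[G/H_{K_0}]\oplus V_K$, where $D$ acts on $V_K$ through the Teichm\"uller lift of $\mu$, and likewise for $L$. A unit in $\C+J_\mu$ has a lift of the form $[z]+\sum_d(d-[\mu(d)])v_d$. This lift acts as the scalar $[z]$ on $V_K$ and on $V_L$, which have the same rank. So $\delta_{K,L}$ is trivial on such units, and Proposition \ref{crit} applies.
\end{proof}

In the following examples the two values are equal.

\begin{example}\label{smallq}
The condition $q>3$ in Corollary \ref{atone} is necessary. We use a formula of Angl\`es and Pellarin (\cite{AP}; see \cite{APT}, Lemma 7.6). For $r\geq q$ with $r\equiv1\bmod q-1$, it says that
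$$\sum_{a\text{ monic}}\frac{a(t_1)\cdots a(t_r)}{a}=\langle\mathbb B_r\rangle\prod_{i\geq1}(1-T^{1-q^i})^{-1}\prod_{j=1}^r\prod_{i\geq0}(1-t_jT^{-q^i}),$$
where $\mathbb B_r\in\F_q[t_1,\dots,t_r][T]$ is monic in $T$ of degree $(r-q)/(q-1)$. In particular $\mathbb B_q=1$. For a Dirichlet character $\epsilon$, put $\mathcal L(\epsilon)=\sum_{a\text{ monic}}\epsilon(a)/a$.

Let $q=3$. For a monic squarefree cubic $f$, the character of $F(\sqrt{-f})$ is $\epsilon_f(a)=\prod_{f(\beta)=0}a(\beta)$. By the formula, $\mathcal L(\epsilon_{f_1})\mathcal L(\epsilon_{f_2})$ depends only on the product $f_1f_2$. With $P_1=T^2+1$ and $P_2=T^2+T+2$, put
$$K=F\big(\sqrt{-TP_1},\sqrt{-(T+1)P_2}\big),\qquad L=F\big(\sqrt{-TP_2},\sqrt{-(T+1)P_1}\big).$$
These fields have the same third quadratic subfield, so $\zeta_K^{[p]}(1)=\zeta_L^{[p]}(1)$.

Let $q=2$. Comparing coefficients of $T^{-1}$ gives $\mathbb B_3=T+t_1t_2+t_1t_3+t_2t_3$. Let $\rho\in\F_4\setminus\F_2$, and let $\beta,\beta'$ be the roots of the irreducible polynomial $T^2+\rho T+1\in\F_4[T]$. Let $K$ and $L$ be the cyclic cubic fields of the primitive characters $\epsilon(a)=a(\beta)a(\beta')$ and $\epsilon'(a)=\epsilon(a)a(\rho)$. Since $\mathbb B_3(\beta,\beta',\rho)=T+\rho$, we have
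$$\mathcal L(\epsilon')/\mathcal L(\epsilon)=(1+\rho T^{-1})\prod_{i\geq0}(1+\rho T^{-2^i}).$$
Multiply this by its conjugate over $\F_2$, and put $v=\langle T^2+T+1\rangle$. We get $\zeta_L^{[p]}(1)/\zeta_K^{[p]}(1)=v\prod_{i\geq0}v^{2^i}=1$.

In both cases $K$ and $L$ are distinct Galois extensions of degree prime to $p$, so they are not even equivalent of level $1$.
\end{example}

\begin{example}\label{genuszero}
For every $p\geq5$ there are a power $q$ of $p$ and arithmetically inequivalent quartic fields with
$$\zeta_K^{[p]}(q^j-1)=\zeta_L^{[p]}(q^j-1)\quad\text{for all }j\geq1.$$
So even in degree less than $p$, the point $1$ in Theorem \ref{A}(i) cannot be replaced by an arbitrary positive integer.

Let $K/F$ be any geometric extension of degree $d$ and genus $0$ in which $\infty$ splits completely. Put $\mathbb K=\F_q(t)$ and $\mathcal R=\mathbb K\otimes_{\F_q}\cO_K\subset\mathbb K((Z))^d$. Let $\exp$ be the exponential of the $\mathbb K$-linear Drinfeld module in which $T$ acts by $z\mapsto Tz+(t-T)z^{(1)}$. Demeslay's class formula \cite{Dem} states that
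\begin{equation}\label{dem}
\sum_I\frac{\Nm(I)(t)}{\Nm(I)}=[\mathcal R:\exp^{-1}\mathcal R]\cdot[H].
\end{equation}
Here the first factor is the monic determinant of a linear map carrying the first $\mathbb K[T]$-lattice to the second. The second is the monic generator of the Fitting ideal of $H=\mathbb K((Z))^d/(\mathcal R+\operatorname{im}\exp)$.

For $i\geq1$, the $i$-th coefficient of $\exp$ has degree $(q^i-1)/(q-1)-iq^i<0$, so $\exp$ is bijective on $\mathbb K[[Z]]$. Its kernel contains $\varpi=\tilde\pi(t-T)\Omega\in\mathbb K((Z))$, which has degree $1$. So on $\mathbb K((Z))^d$, it has kernel $\varpi\mathbb K[T]^d$ and image $\mathbb K[[Z]]^d$. Genus zero gives $H=0$. The quotient of $\exp^{-1}\mathcal R$ by the kernel is $\mathcal R\cap\mathbb K[[Z]]^d=\mathbb K$, on which $T$ acts as $t$. Hence (\ref{dem}) is the monic multiple of
$$\varpi^d\big/\big((T-t)\sqrt{\operatorname{disc}(\cO_K/A)}\big).$$
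Substituting $(T,T^{q^j})$ for $(t,T)$ in the series (\ref{dem}), we see that $\zeta_K^{[p]}(q^j-1)$ depends only on $d$ and the discriminant.

The maps $f_1=4X^3-3X^4$ and $f_2=(X^2-1)^2$ both have branch divisor $2(0)+(1)+3(\infty)$. Let $\F_q$ contain the roots of $f_1-2$ and $f_2-2$. Define $K$ by $T=1/(f_1(X)-2)$ and $L$ by $T=1/(f_2(X)-2)$. Both have genus $0$ and split at $\infty$, and their discriminants agree. The Galois closure of $K$ has degree divisible by $3$, and that of $L$ has degree a power of $2$. So they are not arithmetically equivalent.
\end{example}

\section{Equivalences for one value of the lifted Goss zeta function}

When all Witt coordinates are available, equality of values has no exceptional points among the positive integers. The proof is independent of the previous three sections.

\begin{thm}\label{lifted}
Let $s=(x,y)$ with $|x|>1$. If $y\neq0$, then $K$ and $L$ are arithmetically equivalent if and only if $\zeta_K^{[0]}(s)=\zeta_L^{[0]}(s)$. If $y=0$, there are inequivalent fields with the same value at $s$.
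\end{thm}

\begin{proof}
Let $\cO$ be the valuation ring of $\C$. For $w=\sum p^i[w_i]\in W(\cO)$, put $\|w\|=\sup_i|w_i|$. This is a multiplicative ultrametric norm, being the limit for $\rho\to1$ of the multiplicative Gauss norms $\max_i\rho^i|w_i|$ (\cite{FF}, \S1.4). So $\mathfrak a=\{w:\|w\|<1\}$ is a prime ideal. It is stable under the Frobenius map. It maps to zero in $W(\overline\F_p)$, so the domain $W(\cO)/\mathfrak a$ has characteristic zero.

We claim that $[u]-1\notin\mathfrak a$ if $0<|u-1|<1$. With $v=u^{1/p^j}$, we have
$$[u]-1=([v]-1)(1+[v]+\dots+[v]^{p^j-1}).$$
The second factor maps to $p^j\neq0$ in $W(\overline\F_p)$, so it has norm $1$. Hence $\|[u]-1\|\geq|v-1|=|u-1|^{1/p^j}$ for all $j$, which proves the claim.

Suppose that $y\neq0$ and that the two values are equal. Let $c_a\in\Z$ be the number of ideals of norm $a$ in $\cO_K$ minus the number in $\cO_L$, and put $u_a=\langle a\rangle^{-y}$. Then
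$$\sum_{a\text{ monic}}c_a\,[x^{-1}]^{\deg a}\,[u_a]=0.$$
Assume that some $c_a$ is non-zero, and let $d$ be the least degree in which this happens. Dividing by $[x^{-1}]^d$ gives $\sum_{\deg a=d}c_a[u_a]\in[x^{-1}]W(\cO)\subseteq\mathfrak a$. Applying Frobenius, we obtain
$$\sum_{\deg a=d}c_a[u_a]^{p^j}=0\quad\text{in }W(\cO)/\mathfrak a\text{ for all }j\geq0.$$

We now use the Skolem--Mahler--Lech theorem \cite{Lech}. If a non-empty finite sum $\sum c_i\gamma_i^l$, with non-zero $c_i,\gamma_i$ in a field of characteristic zero, vanishes for infinitely many $l$, then some $\gamma_i/\gamma_{i'}$ with $i\neq i'$ is a root of unity. So there are $a\neq a'$ of degree $d$ and $l\geq1$ with $[(u_a/u_{a'})^l]-1\in\mathfrak a$. By the claim, $(\langle a\rangle/\langle a'\rangle)^{yl}=1$. This is impossible, as the one-units of $F_\infty$ form a torsion-free $\Z_p$-module.

Hence all $c_a$ vanish. In particular $\pi_K(\sigma_P)=\pi_L(\sigma_P)$ for all unramified $P$, so $\pi_K=\pi_L$. The converse was noted in Section \ref{levels}.

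For $y=0$ the value is $\sum_I[x]^{-\deg\Nm(I)}$, which depends only on the Weil zeta function of $\cO_K$, as observed in \cite{CKZ}. Let $c\in\F_q$ have non-zero trace to $\F_p$. The equations $X^p-X=T$ and $X^p-X=T+c$ define distinct Galois extensions whose rings of integers are both polynomial rings over $\F_q$. They are inequivalent and have the same value at $s$.
\end{proof}

\end{document}
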